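\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condG}{Condition G2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Random curves, conformal radii and Loewner evolutions:\\
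a short proof of the Kemppainen--Smirnov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemppainen and Smirnov proved that a uniform bound on unforced annulus crossings makes a family of random planar curves precompact, and that every limit is a Loewner evolution with a regular driving process. We give a short proof of the full theorem. It follows the conformal radius and the angle of one interior point under the Loewner flow, and then integrates over the point. The resulting derivative bound gives tightness, H\"older continuity, transience and visibility of the tip together. The proof does not use the Aizenman--Burchard theorem, estimates on multiple crossings, or the conformal invariance of the crossing condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Schramm's SLE curves \cite{Sch} are the scaling limits of interfaces in several critical planar lattice models \cite{Smi,LSW,CDHKS}. A proof of such a statement has to identify the limit of the Loewner driving process, and it has to show that the curves themselves do not degenerate. Kemppainen and Smirnov \cite{KS} reduced the second task to a single hypothesis: an annulus of large modulus which the curve is not forced to cross is crossed with conditional probability at most $1/2$. Under this hypothesis the curves have subsequential limits, and these are described by the Loewner equation.

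Their proof has four parts. The hypothesis is first shown to be conformally invariant, which takes an induction over branching families of circular arcs. A topological index then converts it into a bound on multiple crossings, so that the theorem of Aizenman and Burchard \cite{AB} gives tightness. Next the driving process is estimated. Finally, a six-arm estimate and the Gehring--Hayman theorem show that the tip remains visible from the target.

Later work builds on this scheme. Karrila \cite{Kar} complemented the theorem in rough domains. Binder and Richards \cite{BR} made the last part quantitative in terms of the tip structure modulus of Johansson Viklund \cite{JV}, again through conformal invariance and multiple crossings. The criterion of Sheffield and Sun \cite{SS} starts from a different assumption, the convergence of the driving processes in both directions. We know of no earlier proof of the theorem of \cite{KS} that avoids multiple crossings.

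The proof below keeps two elementary arguments of \cite{KS}, a length--area estimate and the estimate of the driving process, and proves them in the form we need. Everything else is replaced by a one-point estimate. Fix an interior point. Let $\Upsilon_t$ be half of its conformal radius at time $t$, let $\theta_t$ be its argument in Loewner coordinates centered at the tip, and put
\[
G_t=\Upsilon_t\sin^2\theta_t .
\]
In a suitable clock, $2G$ is the rate at which $\Upsilon$ decreases. The crossing hypothesis implies that the whole future decrease of $\Upsilon$ is typically at most a constant times $G$. A function which dominates its own tail integral decays exponentially on average. Integrating this decay over the point bounds the derivative of the Loewner map along the hyperbolic geodesic to the tip, at all times simultaneously.

Several tools come from the regularity theory of SLE. The passage from a derivative bound to H\"older continuity, and the clock we use, go back to Rohde and Schramm \cite{RS}; see also \cite{JVL}. The closest earlier method is that of Margarint, Shekhar and Yuan \cite{MSY} and Yuan \cite{Yua}, who bound the derivative uniformly in time by running the forward flow from a grid of points. Our area integral is a variant of their grid. Their one-point estimates come from It\^o calculus, which is not available here. The new step is to obtain a one-point estimate from the crossing hypothesis alone (Lemmas~\ref{lm: one step} and~\ref{lm: decay}).

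\subsection{The setup and the assumptions}

We work in the setting of \cite{KS}. Let $X$ be the space of continuous maps $[0,1]\to\C$ modulo reparametrization, with the uniform distance minimized over parametrizations. Parametrizations of a non-constant curve are taken to be non-constant on every subinterval, and any two differ by an increasing homeomorphism. Let $\disc$ be the unit disc and $\half$ the upper half-plane, and put
\[
\Phi(z)=i\,\frac{1+z}{1-z},\qquad \Psi(w)=\Phi^{-1}(w)=\frac{w-i}{w+i}.
\]

Let $\Sigma$ be a collection of pairs $(\phi,\P)$. In each pair, $\phi$ maps a domain $U\subset\C$ conformally onto $\disc$, and $\P$ is the law of a simple curve $\Gamma$ in $U$ such that $\gamma=\phi(\Gamma)$ runs from $-1$ to $1$ and otherwise stays in $\disc$. The target of $\Gamma$ is the prime end $b=\phi^{-1}(1)$. The domain $U$ may be rough or unbounded. We write $\Sigma_\disc$ for the set of laws of the curves $\gamma$.

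A \emph{crossing} of the annulus $A=A(z_0,r,R)=\{r<|z-z_0|<R\}$ is a subcurve with one end in each component of $\C\setminus A$. For a time $\tau$ let $U_\tau=U\setminus\Gamma[0,\tau]$. If the circle $\partial B(z_0,r)$ meets $\partial U_\tau$, let $A^u_\tau$ be the union of those components of $U_\tau\cap A$ which do not disconnect $\Gamma(\tau)$ from $b$ in $U_\tau$. Otherwise let $A^u_\tau=\emptyset$. Here a set disconnects two boundary points if it separates a neighborhood of one from a neighborhood of the other.

\begin{condG}
There is $C>1$ such that, for every $(\phi,\P)\in\Sigma$, every stopping time $\tau$ and every $A=A(z_0,r,R)$ with $R\ge Cr>0$, almost surely
\[
\P\big(\Gamma[\tau,1]\text{ contains a crossing of $A$ lying in }\overline{A^u_\tau}\ \big|\ \Gamma[0,\tau]\big)\le\tfrac12 .
\]
\end{condG}

\subsection{Main theorem}

For a curve $\gamma$ in $\overline\disc$ started at $-1$, the \emph{hull} $\hat K_t$ is the closure of the complement in $\half$ of the unbounded component of $\half\setminus\Phi(\gamma[0,t])$. The capacity and the driving process of $\gamma$ are those of these hulls; see Appendix~\ref{ssec: loewner}. The following is Theorem~1.5 of \cite{KS}.

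\begin{theorem}[Kemppainen--Smirnov]\label{thm: main}
Suppose that $\Sigma$ satisfies Condition G2. Then $\Sigma_\disc$ is tight in $X$, and hence weakly relatively compact. There are $\beta,\eps,K>0$, depending only on $C$, such that under any weak limit $\P^*$ of a sequence in $\Sigma_\disc$, almost surely:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\gamma(t)\neq1$ for $t<1$;
\item some parametrization of $\gamma$ on $[0,1]$ is $\beta$-H\"older continuous;
\item for every $t$, the point $\gamma(t)$ is on the boundary of the component of $\disc\setminus\gamma[0,t]$ which has $1$ on its boundary;
\item $\hcap(\hat K_t)\to\infty$ as $t\to1$;
\item $\hcap(\hat K_t)$ is strictly increasing in every parametrization, and in the capacity parametrization the hulls form a Loewner chain whose driving process $W$ is $\alpha$-H\"older on bounded intervals for every $\alpha<1/2$.
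\end{enumerate}
Moreover, for every $t>0$,
\begin{equation}\label{eq: main moment}
\E^*\exp\Big(\eps\max_{s\le t}|W_s|/\sqrt t\Big)\le K .
\end{equation}
\end{theorem}

\begin{remark}
Claim (iii) has content only for $t<1$. The parametrization which we obtain in (ii) is explicit: it is $t/(1+t)$, where $t$ is the capacity time.
\end{remark}

The comparison of topologies in \cite[Corollary~1.7]{KS} comes out of the same proof.

\begin{corollary}\label{cor: topologies}
For a sequence of pairs satisfying Condition G2, consider the curves $\gamma$ in $X$, the same curves parametrized by capacity with the uniform metric on $[0,\infty]$, and their driving processes with locally uniform convergence. All three sequences are tight. If one converges in law, then all three converge jointly, and the limiting curve is driven by the limiting process.
\end{corollary}

\subsection{Structure of this paper}

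Section~\ref{sec: cond} turns Condition G2 into a bound on the probability of hitting a small half-disc. This is the only use of the condition. Section~\ref{sec: proof} derives the theorem from that bound. The appendix states the textbook facts we need about the Loewner equation and Kolmogorov's criterion. Apart from these we use only elementary complex analysis and the basic theory of weak convergence \cite{Bil}. No result of \cite{KS} is assumed.

\section{The crossing condition in Loewner coordinates}\label{sec: cond}

\subsection{Notation and the probability structure}\label{ssec: notation}

Assume Condition G2 and fix $(\phi,\P)\in\Sigma$. All constants below depend only on $C$, and the value of $K$ may change from line to line.

Parametrize $\eta=\Phi(\gamma)$ by capacity, and use the same time for $\gamma$ and $\Gamma$. The time interval is $[0,T)$ with $T\le\infty$; we prove in Section~\ref{ssec: driving} that $T=\infty$. Let $W$ be the driving process, $g_t:\half\setminus\eta[0,t]\to\half$ the Loewner maps, and $f_t=g_t^{-1}$. For $\tau<T$, the future of the curve in Loewner coordinates is
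\[
\eta^\tau(t)=g_\tau(\eta(\tau+t))-W_\tau,\qquad 0\le t<T-\tau .
\]

Write $\F_\tau$ for the $\sigma$-algebra generated by the curve up to time $\tau$. The capacity of an initial segment is determined by that segment, so the change of parametrization does not change the stopping times. A hitting time is set equal to $T$ if the hit does not occur.

Call $A(z_0,r,Cr)$ \emph{rational} if $\real z_0$, $\imag z_0$ and $r$ are rational. There are countably many such annuli. Hence, almost surely, the regular conditional law of the curve given $\F_\tau$ satisfies the bound of Condition G2 for all of them at once. We may therefore choose a rational annulus after seeing $\Gamma[0,\tau]$.

\subsection{From annuli to half-discs}

\begin{proposition}\label{prop: half-disc}
There is $\Delta\in(0,1)$ such that for every stopping time $\tau$ and all $\F_\tau$-measurable $x\in\R\setminus\{0\}$ and $\rho>0$,
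\begin{equation}\label{eq: half-disc}
\P\big(\eta^\tau\text{ meets }B(x,\rho)\ \big|\ \F_\tau\big)\le2\,(\rho/|x|)^\Delta\qquad\text{on }\{\tau<T\}.
\end{equation}
\end{proposition}

We first prove a deterministic lemma. It is a version of the length--area argument in \cite[Section~2.2]{KS}, arranged so that it also locates the component in which the crossing takes place. Put $M=\exp\big(2\pi^2(2+4C)^2\big)$.

\begin{lemma}\label{lm: annulus}
Let $x\in\R$, $\rho>0$ and $Q=\{w\in\half:\rho\le|w-x|\le M\rho\}$. Let $H$ be a simply connected domain with $Q\subset H\subset\half$, and let $h$ map $H$ conformally onto $\Omega\subset\C$. Then there is a rational annulus $A$, whose inner circle meets $\partial\Omega$, with the following property. If a path in $Q$ joins the two semicircles bounding $Q$, then its image under $h$ contains a crossing of $A$ lying in $\overline V$, where $V$ is a component of $\Omega\cap A$ and $V\subset h(Q)$.
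\end{lemma}

\begin{proof}
For $s\in[\rho,M\rho]$ let $\sigma_s=h(\half\cap\partial B(x,s))$, and let $d$ be the infimum of the lengths of these arcs. We have $d>0$, because $|h'|$ is bounded below on the middle thirds of the semicircles. We claim that if a connected subset of $\Omega\cap\overline{B(z,R)}$ meets both $\sigma_s$ and $\sigma_{s'}$, then
\begin{equation}\label{eq: length-area}
|\log(s'/s)|\le\pi^2(1+R/d)^2 .
\end{equation}
Suppose first that $d<\infty$. The set meets $\sigma_v$ for every $v$ between $s$ and $s'$, so $\sigma_v$ has length at least $d$ inside $B'=\overline{B(z,R+d)}$. By the Cauchy--Schwarz inequality,
\[
\frac{d^2}{\pi v}\le\int_{\half\cap\partial B(x,v)}|h'(w)|^2\,\mathbf 1_{\{h(w)\in B'\}}\,|\de w| .
\]
The integral of the right-hand side over $v$ is at most the area $\pi(R+d)^2$ of $B'$, which gives \eqref{eq: length-area}. If $d$ were infinite, the same computation would apply with arbitrarily large numbers in place of $d$. A compact path from $\sigma_\rho$ to $\sigma_{M\rho}$ would then give $\log M\le\pi^2$. So $d<\infty$.

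Choose $s_0$ such that $\sigma_{s_0}$ has length less than $2d$. This arc has an endpoint $z_*\in\partial\Omega$. Choose a rational annulus $A=A(z_0,r,Cr)$ with $|z_0-z_*|<d$ and $3d<r<4d$. Then $\sigma_{s_0}\subset B(z_0,r)$. Choose $s_1\in\{\rho,M\rho\}$ with $|\log(s_1/s_0)|\ge\frac12\log M$. By \eqref{eq: length-area} and the choice of $M$,
\begin{equation}\label{eq: separated}
\text{no connected subset of $\Omega\cap\overline{B(z_0,Cr)}$ meets both $\sigma_{s_0}$ and $\sigma_{s_1}$.}
\end{equation}
In particular $\Omega\not\subset B(z_0,r)$, so the circle $\partial B(z_0,r)$ meets $\Omega$. It is not contained in the simply connected domain $\Omega$, because it surrounds $z_*$. Hence it meets $\partial\Omega$.

Let $Q'\subset Q$ be the open half-annulus between the radii $s_0$ and $s_1$. The image of a path as in the statement contains a subpath which joins $\sigma_{s_0}$ and $\sigma_{s_1}$ and otherwise lies in $h(Q')$. Follow this subpath from its end on $\sigma_{s_0}$ until it first hits $\partial B(z_0,Cr)$, and call the resulting path $P$. By \eqref{eq: separated}, this hit occurs before $\sigma_{s_1}$ is reached. The part of $P$ after its last visit to $\overline{B(z_0,r)}$ is a crossing of $A$. Apart from its ends, it lies in one component $V$ of $\Omega\cap A$.

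The set $V$ misses $\sigma_{s_0}$, since that arc lies in $B(z_0,r)$. It misses $\sigma_{s_1}$ by \eqref{eq: separated} applied to $P\cup V$. Thus $h^{-1}(V)$ is a connected subset of $\half$ which meets $Q'$ and misses both of its semicircles. It follows that $V\subset h(Q')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: half-disc}]
Let $\rho_k=(2M)^{-k}|x|$, and let $\tau_k$ be the first time $t\ge\tau$ at which $|\eta^\tau(t-\tau)-x|\le\rho_k$. Thus $\tau_0=\tau$. On $\{\tau_k<T\}$ apply Lemma~\ref{lm: annulus} to
\[
H=\half\setminus\eta^\tau[0,\tau_k-\tau],\qquad h(w)=\phi^{-1}\circ\Psi\circ f_\tau(w+W_\tau),\qquad \Omega=U_{\tau_k},
\]
and the half-annulus $Q$ with center $x$ and radii $\rho_{k+1}$ and $M\rho_{k+1}=\rho_k/2$. These data are known at time $\tau_k$.

Since $H$ contains $\half\cap B(x,\rho_k)$, the set $H\setminus\overline{B(x,\rho_k/2)}$ is connected. It contains all points of $H$ near the tip and near $\infty$. Hence no subset of $h(Q)$ disconnects $\Gamma(\tau_k)$ from $b$, and any component $V$ given by the lemma lies in $A^u_{\tau_k}$.

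If $\tau_{k+1}<T$, the curve traverses $h(Q)$ after time $\tau_k$, and so it crosses $A$ within $\overline{A^u_{\tau_k}}$. Condition G2 gives $\P(\tau_{k+1}<T\mid\F_{\tau_k})\le1/2$. By induction, $\P(\tau_k<T\mid\F_\tau)\le2^{-k}$. For $\rho\le|x|$, take $k$ with $\rho_{k+1}<\rho\le\rho_k$ to obtain \eqref{eq: half-disc} with $\Delta=\log2/\log(2M)$. For $\rho>|x|$ the bound is trivial.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

\subsection{Reformulation of the main theorem}

Let $F_t=\Psi\circ f_t$, which maps $\half$ onto $\disc\setminus\gamma[0,t]$. The path $y\mapsto F_t(W_t+iy)$, $0<y<\infty$, is the hyperbolic geodesic from the tip $\gamma(t)$ to the target $1$. Put
\[
m(t,y)=\max\{t,\,y,\,1/y\}\ge1 .
\]
The theorem will follow from two estimates.

\begin{proposition}\label{prop: reformulation}
There are constants $\eps,q\in(0,1)$ and $K$ such that the following hold.
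\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Almost surely $T=\infty$, and for all $s\ge0$ and $t>0$,
\begin{equation}\label{eq: driving}
\E\exp\Big(\eps\max_{0\le v\le t}|W_{s+v}-W_s|/\sqrt t\Big)\le K .
\end{equation}
\item The random variable
\[
\Xi=\sup_{t\ge0,\ y>0}\ m(t,y)^q\,y\,|F_t'(W_t+iy)|
\]
satisfies $\E\,\Xi^2\le K$.
\end{enumerate}
\end{proposition}

Part (a) is proved in Section~\ref{ssec: driving}, and part (b) in Sections~\ref{ssec: one point} and~\ref{ssec: geodesic}.

\subsection{The driving process and its exponential moment}\label{ssec: driving}

The idea here is that of \cite[Section~3.3]{KS}: the driving process can move quickly only if the curve runs close to the boundary.

\begin{proof}[Proof of Proposition~\ref{prop: reformulation}(a)]
Fix $\delta\in(0,1/16)$ with $4(24\delta)^\Delta\le e^{-1}$, and put $a=\sqrt t/\delta$. Let $\tau_0=s\wedge T$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|W-W_{\tau_k}|=a$. Call step $k$ \emph{fast} if $\tau_{k+1}<T$ and $\tau_{k+1}-\tau_k\le t$.

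By \eqref{eq: size}, during a fast step the curve $\eta^{\tau_k}$ reaches distance $a/4$ from the origin while its height stays at most $2\sqrt t=2\delta a$. It therefore reaches one of the lines $\real w=\pm a/8$, and meets one of the two discs $B(\pm a/8,3\delta a)$. By \eqref{eq: half-disc}, the conditional probability of this given $\F_{\tau_k}$ is at most $4(24\delta)^\Delta\le e^{-1}$.

If $W$ moves by more than $na$ from $W_s$ within time $t$, then the first $n$ steps are fast. Hence, for $\lambda>0$,
\begin{equation}\label{eq: tail}
\P\big(|W_{s+v}-W_s|>\lambda\sqrt t\text{ for some $v\in[0,t]$ with $s+v<T$}\big)\le e^{1-\delta\lambda}.
\end{equation}
Taking $s=0$ shows that $W$ is almost surely bounded on $[0,t\wedge T)$. By \eqref{eq: size}, so is $\eta$. Since $\eta$ tends to infinity at time $T$ and $t$ is arbitrary, $T=\infty$ almost surely. Now \eqref{eq: tail} gives \eqref{eq: driving} with $\eps=\delta/2$.
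\end{proof}

\subsection{The conformal radius and the angle at one point}\label{ssec: one point}

Fix $z\in\half$ and write $\zeta=\imag z$. Let $T_z\le\infty$ be the time at which $\eta$ hits $z$. For $t<T_z$ define
\[
Z_t=g_t(z)-W_t,\qquad Y_t=\imag Z_t,\qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|},\qquad G_t=\Upsilon_t\,\frac{Y_t^2}{|Z_t|^2}.
\]
Thus $G_t=\Upsilon_t\sin^2(\arg Z_t)$. The Loewner equation gives $\partial_t\log|g_t'(z)|=-2\real(Z_t^{-2})$, and then
\begin{equation}\label{eq: flow}
-\partial_t\log Y_t=\frac2{|Z_t|^2},\qquad -\partial_t\Upsilon_t=\frac{4G_t}{|Z_t|^2}.
\end{equation}
Both $Y_t$ and $\Upsilon_t$ decrease from the initial value $\zeta$. We measure what happens after time $t$ by
\[
G^*_t=\sup_{t\le s<T_z}G_s+\sup_{t\le s<T_z}(\Upsilon_t-\Upsilon_s)\le2\Upsilon_t .
\]
Set $G_t=G^*_t=0$ for $T_z\le t\le\infty$. The process $G^*$ is non-increasing. It depends on the future, but the next lemma controls it by the present value of $G$. Put $p=\Delta/4$.

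\begin{lemma}\label{lm: one step}
There is $K_1\ge1$ such that $\E\,(G^*_\tau)^p\le K_1\,\E\,G_\tau^p$ for every $z\in\half$ and every stopping time $\tau$.
\end{lemma}

\begin{proof}
Since $p<\Delta/2$, it suffices to show that for $0<\delta<1/2$,
\begin{equation}\label{eq: one step}
\P\big(G^*_\tau>18\,\delta^{-2}G_\tau\ \big|\ \F_\tau\big)\le2(2\delta)^\Delta\qquad\text{on }\{\tau<T_z\}.
\end{equation}
Write $Z_\tau=x+iy$ and $\rho=\delta|Z_\tau|$, so that $\delta^{-2}G_\tau=\Upsilon_\tau y^2/\rho^2$. If $y\ge\rho$, the event in \eqref{eq: one step} cannot occur, because $G^*_\tau\le2\Upsilon_\tau$.

Suppose that $y<\rho$. Then $|x|>|Z_\tau|/2>\rho$, and the half-disc $D=\half\cap B(x,\rho)$ contains $Z_\tau$. By \eqref{eq: half-disc}, the curve $\eta^\tau$ avoids $D$ with conditional probability at least $1-2(2\delta)^\Delta$. Assume that it does. For $t\ge\tau$ consider
\[
k(w)=g_t\big(f_\tau(w+W_\tau)\big)-W_t .
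\]
This function maps $D$ holomorphically into $\half$, and $k(Z_\tau)=Z_t$. On the open diameter of $D$ it has continuous, real, non-zero boundary values, which therefore have constant sign.

So one of the harmonic functions $\arg k$ and $\pi-\arg k$ vanishes on the diameter, and both take values in $(0,\pi)$. The harmonic measure of the semicircle seen from $x+iy$ in $D$ is $\frac4\pi\arctan(y/\rho)$. The maximum principle gives $\sin(\arg Z_t)\le4y/\rho$, and hence
\[
G_t\le16\,\Upsilon_\tau\,y^2/\rho^2 .
\]

Next, $j(w)=\rho(w-x)/(\rho^2+(w-x)^2)$ maps $D$ conformally onto $\half$. The Schwarz--Pick lemma for $k\circ j^{-1}$ gives
\[
\frac{\Upsilon_t}{\Upsilon_\tau}=\frac{\imag k(Z_\tau)}{y\,|k'(Z_\tau)|}\ge\frac{\imag j(Z_\tau)}{y\,|j'(Z_\tau)|}=\frac{\rho^2-y^2}{\rho^2+y^2}\ge1-\frac{2y^2}{\rho^2}.
\]
Both bounds hold for all $t\ge\tau$. Together they give $G^*_\tau\le18\,\Upsilon_\tau y^2/\rho^2$, which proves \eqref{eq: one step}.
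\end{proof}

For $u\ge0$ let $\tau(u)$ be the time $t<T_z$ at which $Y_t=e^{-u}\zeta$, or $\infty$ if there is none. This is a stopping time. We now average Lemma~\ref{lm: one step} over time. The way an integral bound improves itself to exponential decay is familiar from Datko's theorem on semigroups \cite{Dat}. Put $L=(eK_1)^{1/p}$.

\begin{lemma}\label{lm: decay}
For all $u\ge0$ and $t>0$,
\begin{equation}\label{eq: decay}
\E\,(G^*_{\tau(u)})^p\le(2\zeta)^p\,e^{1-u/L},\qquad\qquad \E\,(G^*_t)^p\le K_1\,\zeta^{2p}\,t^{-p/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: flow}, $-\partial_u\Upsilon_{\tau(u)}=2G_{\tau(u)}$ as long as $\tau(u)<\infty$. Hence $\int_u^\infty G_{\tau(v)}\,\de v\le G^*_{\tau(u)}$. The function $J(u)=\E\,(G^*_{\tau(u)})^p$ is non-increasing, and $J(0)\le(2\zeta)^p$. Lemma~\ref{lm: one step} and H\"older's inequality give
\begin{align*}
L\,J(u+L)\le\int_u^{u+L}J(v)\,\de v&\le K_1\,\E\int_u^{u+L}G_{\tau(v)}^p\,\de v\\
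&\le K_1L^{1-p}\,\E\Big(\int_u^{u+L}G_{\tau(v)}\,\de v\Big)^p\le K_1L^{1-p}J(u).
\end{align*}
Thus $J(u+L)\le J(u)/e$, which proves the first bound.

By \eqref{eq: flow} again, $G_s^2=\frac14\Upsilon_sY_s^2\,(-\partial_s\Upsilon_s)\le\zeta^3(-\partial_s\Upsilon_s)$ for $s<T_z$. Hence $\int_0^\infty G_s^2\,\de s\le\zeta^4$. The same steps in capacity time give
\[
t\,\E\,(G^*_t)^p\le K_1\,\E\int_0^tG_s^p\,\de s\le K_1t^{1-p/2}\,\E\Big(\int_0^tG_s^2\,\de s\Big)^{p/2}\le K_1t^{1-p/2}\zeta^{2p}.\qedhere
\]
\end{proof}

\subsection{The hyperbolic geodesic to the tip}\label{ssec: geodesic}

We now let the point $z$ vary, and show it in the notation when needed.

\begin{proof}[Proof of Proposition~\ref{prop: reformulation}(b)]
Let $c=\min\{1/(2L),\,p/4\}$ and
\[
N(z)=\sup_{t<T_z}\ G_t(z)^p\,m\big(t,Y_t(z)\big)^c .
\]
We treat the three terms in the maximum $m$ separately. We always have $G_t\le\zeta$ and $Y_t\le\zeta$. For $\tau(n)\le t<\tau(n+1)$ we have $1/Y_t\le e^{n+1}/\zeta$. The term $t$ matters only when $t\ge1$, and then $2^n\le t<2^{n+1}$ for some $n\ge0$. Therefore
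\[
N(z)\le\zeta^{p+c}+\zeta^{-c}\sum_{n\ge0}e^{c(n+1)}\,(G^*_{\tau(n)})^p+\sum_{n\ge0}2^{c(n+1)}\,(G^*_{2^n})^p .
\]
By \eqref{eq: decay}, the expectations of the terms of both series decay geometrically, so
\begin{equation}\label{eq: N}
\E\,N(z)\le K\big(\zeta^{p+c}+\zeta^{p-c}+\zeta^{2p}\big)\le K(1+\imag z)^{2p}.
\end{equation}

Fix $t\ge0$ and $y>0$, and let $B=B(W_t+iy,\,y/2)$. If $w\in B$ and $z=f_t(w)$, then $Z_t(z)=w-W_t$, and so
\[
\tfrac12y\le Y_t(z)\le\tfrac32y,\qquad \sin^2(\arg Z_t(z))\ge\tfrac34,\qquad \Upsilon_t(z)=Y_t(z)\,|f_t'(w)| .
\]
It follows that $y|f_t'(w)|\le3G_t(z)$ and $m(t,y)\le2m(t,Y_t(z))$. Hence
\[
m(t,y)^c\,\big(y|f_t'(w)|\big)^p\le6N(f_t(w)),\qquad w\in B .
\]
Apply the sub-mean value inequality on $B$ to the subharmonic function $|F_t'|^{2+p}$, and then substitute $z=f_t(w)$. With $\de A$ denoting area measure,
\begin{align*}
m(t,y)^c\,\big(y|F_t'(W_t+iy)|\big)^{2+p}
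&\le\frac4\pi\int_Bm(t,y)^c\,\big(y|f_t'|\big)^p\,|\Psi'\circ f_t|^{2+p}\,|f_t'|^2\,\de A\\
&\le8\int_\half N(z)\,|\Psi'(z)|^{2+p}\,\de A(z).
\end{align*}
The last expression depends on neither $t$ nor $y$. So it bounds $\Xi^{2+p}$ if we take $q=c/(2+p)$. Finally, $|\Psi'(z)|=2/|z+i|^2\le2/(1+\imag z)^2$. By \eqref{eq: N} and Fubini's theorem,
\[
\E\,\Xi^{2+p}\le K\int_\half|\Psi'|^2\,\de A=K\pi .\qedhere
\]
\end{proof}

\begin{remark}
The supremum over time is taken inside the one-point expectation \eqref{eq: N}. There is no union bound over times or bottlenecks, so an arbitrarily small exponent $\Delta$ is enough. This is why multiple crossings never have to be counted.
\end{remark}

\subsection{H\"older continuity and transience of the curve}

This step is the usual passage from derivative bounds to a modulus of continuity, as in \cite{RS,JVL}. Let
\[
\Lambda=\sup_{0\le s<t\le s+1}\frac{|W_t-W_s|}{(1+t)(t-s)^{1/4}},\qquad \Theta=1+\Xi+\Lambda .
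\]
Let $\Lambda_n$ be the $\frac14$-H\"older seminorm of $W$ on $[n,n+2]$. By \eqref{eq: driving} and Kolmogorov's criterion, $\E\Lambda_n^2\le K$ for all $n\ge0$. Since $\Lambda^2\le\sum_n\Lambda_n^2/(1+n)^2$, we obtain
\begin{equation}\label{eq: Theta}
\E\,\Theta^2\le K .
\end{equation}

\begin{lemma}\label{lm: holder}
Put $\beta=q^2/64$ and $\gamma(\infty)=1$. Then
\begin{align}
|\gamma(t)-F_t(W_t+iy)|&\le K\Theta\,y^q &&\text{for } 0\le t<\infty,\ y>0,\label{eq: tip}\\
|\gamma(t)-\gamma(s)|&\le K\Theta\,\Big(\frac1{1+s}-\frac1{1+t}\Big)^\beta &&\text{for } 0\le s<t\le\infty.\label{eq: holder}
\end{align}
\end{lemma}

\begin{proof}
Integrating $|F_t'(W_t+iv)|\le\Xi\,v^{q-1}$ over $0<v<y$ gives \eqref{eq: tip}. Integrating along the whole geodesic, and using $m(t,v)^2\ge\max\{1,t\}\max\{v,1/v\}$, gives the transience bound
\begin{equation}\label{eq: transience}
|\gamma(t)-1|\le\Xi\int_0^\infty m(t,v)^{-q}\,\frac{\de v}v\le K\Theta\,(1+t)^{-q/2}.
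\end{equation}

Since $|F_t|\le1$, Cauchy's estimate gives $|F_t'(w)|\le1/\imag w$. By \eqref{eq: loewner}, also $|\partial_tF_t(w)|\le2/(\imag w)^2$. Therefore
\[
|F_t(W_t+iy)-F_s(W_s+iy)|\le\frac{|W_t-W_s|}y+\frac{2(t-s)}{y^2}.
\]
Take $y=(t-s)^{1/8}$ and use \eqref{eq: tip} at the times $s$ and $t$. We get
\begin{equation}\label{eq: local}
|\gamma(t)-\gamma(s)|\le K\Theta\,(1+t)(t-s)^{q/8}\qquad\text{if }0<t-s\le1 .
\end{equation}

Now let $h=\frac1{1+s}-\frac1{1+t}\in(0,1]$ and $a=q/32$. If $\frac1{1+t}\le h^a$, then $\frac1{1+s}\le2h^a$. In this case \eqref{eq: transience} at the times $s$ and $t$ gives \eqref{eq: holder}, because $aq/2=\beta$. Otherwise $1+t<h^{-a}$, and $t-s=h(1+s)(1+t)\le h^{1/2}$. Then \eqref{eq: local} gives the bound $K\Theta\,h^{q/16-a}=K\Theta\,h^a\le K\Theta\,h^\beta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
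Regard the pair $(\gamma,W)$, in capacity time, as a point of the Polish space
\[
\mathcal Y=C([0,\infty],\overline\disc)\times C([0,\infty),\R),
\]
with uniform convergence in the first factor and locally uniform convergence in the second. Let $E_n$ be the closure in $\mathcal Y$ of the set of pairs which come from simple curves with $T=\infty$ and $\Theta\le n$. By \eqref{eq: holder}, the definition of $\Lambda$, the normalization $W_0=0$ and the Arzel\`a--Ascoli theorem, $E_n$ is compact. By \eqref{eq: Theta},
\begin{equation}\label{eq: tight}
\P\big((\gamma,W)\in E_n\big)\ge1-K/n^2\qquad\text{for all }(\phi,\P)\in\Sigma .
\end{equation}

Let $(\gamma,W)\in E_n$ be the limit of pairs $(\gamma^j,W^j)$ which come from such simple curves. By \eqref{eq: size}, the curves $\Phi(\gamma^j)$ are uniformly bounded on each bounded time interval. Hence $\gamma(t)\ne1$ for $t<\infty$, which is (i), and $\Phi(\gamma^j)\to\Phi(\gamma)$ locally uniformly. The bound \eqref{eq: holder} passes to the limit and gives (ii) with the parameter $t/(1+t)$.

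By Lemma~\ref{lm: limit}, the hulls of $\Phi(\gamma)$ form the Loewner chain driven by $W$. In particular the hull at time $t$ has capacity $2t$. So $\gamma$ is constant on no interval, and the capacity increases strictly to infinity in every parametrization. This gives (iv), and all of (v) except the H\"older continuity of $W$.

The same lemma shows that \eqref{eq: tip} passes to the limit, with $n$ in place of $\Theta$. Thus $\gamma(t)$ is a limit of points of $F_t(\half)$, which is the component of $\disc\setminus\gamma[0,t]$ with $1$ on its boundary. Since $\gamma(t)$ is not in that component, (iii) follows.

The map $\mathcal Y\to X$ which forgets $W$ and the parametrization is continuous. So \eqref{eq: tight} shows that $\Sigma_\disc$ is tight, and it is relatively compact by Prohorov's theorem.

Suppose that a sequence in $\Sigma_\disc$ converges weakly to $\P^*$. Along a subsequence, the laws of $(\gamma,W)$ converge to a measure $\mu$ on $\mathcal Y$, whose image in $X$ is $\P^*$. Since $E_n$ is closed, $\mu(E_n)\ge1-K/n^2$. Hence $\mu$ is carried by $\bigcup_nE_n$. The properties established above therefore hold $\P^*$-almost surely, and under $\mu$ the second coordinate is the driving process of the first.

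The random variable in \eqref{eq: driving} is a non-negative continuous function on $\mathcal Y$, so \eqref{eq: driving} also holds under $\mu$. The case $s=0$ is \eqref{eq: main moment}. Kolmogorov's criterion shows that $W$ is almost surely $\alpha$-H\"older on bounded intervals for every $\alpha<1/2$, which completes (v).
\end{proof}

\subsection{The proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor: topologies}]
Each of the three objects is a continuous function of $(\gamma,W)\in\mathcal Y$, so tightness follows from \eqref{eq: tight}. Each of these functions is injective on $\bigcup_nE_n$. Indeed, the unparametrized curve determines the hulls, and hence the capacity time and $W$, while $W$ determines $\gamma(t)=\lim_{y\to0}F_t(W_t+iy)$. A continuous injection on a countable union of compact sets has a Borel inverse. So the limit law of any one of the three objects determines the subsequential limit $\mu$, and the whole sequence converges to $\mu$.
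\end{proof}

\appendix

\section{Appendix}

\subsection{Standard facts}\label{ssec: loewner}

The following facts on the Loewner equation can be found in \cite[Sections~3.4 and~4.1]{Law}. For a continuous real function $W$, the Loewner chain driven by $W$ is given by $g_0(z)=z$, $f_t=g_t^{-1}$ and
\begin{equation}\label{eq: loewner}
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad \partial_tf_t(w)=-\frac{2f_t'(w)}{w-W_t}.
\end{equation}
Let $H_t$ be the set of $z\in\half$ for which the solution exists beyond time $t$. Then $g_t$ maps $H_t$ conformally onto $\half$, and $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. The coefficient $2t$ is the half-plane capacity of the hull $\overline{\half\setminus H_t}$.

Let $\eta$ be a simple curve which starts at $0$ and then stays in $\half$. It can be parametrized so that $\half\setminus\eta[0,t]=H_t$ for a unique continuous $W$ with $W_0=0$. The map $f_t$ extends continuously to $\overline\half$, and $W_t$ is the only preimage of $\eta(t)$. The map $g_t$ extends continuously to $\R\setminus\{0\}$, with values in $\R\setminus\{W_t\}$. For fixed $s$, the simple curve $g_s(\eta(s+\cdot))-W_s$ is parametrized by capacity and driven by $W_{s+\cdot}-W_s$. Finally,
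\begin{equation}\label{eq: size}
\imag\eta(t)\le2\sqrt t,\qquad|\real\eta(t)|\le\max_{s\le t}|W_s|,\qquad|W_t|\le4\max_{s\le t}|\eta(s)| .
\end{equation}
The first bound holds because $\partial_t(\imag g_t(z))^2\ge-4$. The second holds because a point whose real part lies outside the range of $W$ moves away from that range. The third follows by letting $z\to\eta(t)$ in the estimate $|g_t(z)-z|\le3\max_{s\le t}|\eta(s)|$ of \cite[Section~3.4]{Law}.

We use Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} in the following form. Suppose that a continuous process satisfies $\E|W_t-W_s|^k\le c_k|t-s|^{k/2}$ for all $s,t\ge0$ and all integers $k\ge1$. Then for each $\alpha<1/2$, the second moment of its $\alpha$-H\"older seminorm on any interval of length $2$ is bounded in terms of $\alpha$ and the constants $c_k$.

\subsection{Limits of Loewner chains}

The next lemma is a case of Carath\'eodory's kernel theorem. We include a direct proof.

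\begin{lemma}\label{lm: limit}
Let $\eta^j$ be simple curves as above, parametrized by capacity on $[0,\infty)$, with driving functions $W^j$ and Loewner maps $g^j_t$, $f^j_t$. Suppose that $\eta^j\to\eta$ and $W^j\to W$ locally uniformly, and let $f_t$ and $H_t$ belong to the chain driven by $W$. Then for every $t$, we have $f^j_t\to f_t$ locally uniformly in $\half$, and $H_t$ is the unbounded component of $\half\setminus\eta[0,t]$.
\end{lemma}

\begin{proof}
One obtains $f_t(w)$ by solving the first equation in \eqref{eq: loewner} backwards from the value $w$ at time $t$. The imaginary part increases along the backward solution, and $2/(w-a)$ is Lipschitz in $(w,a)$ on $\{\imag w\ge\delta\}\times\R$. By Gronwall's inequality, $f^j_t\to f_t$ uniformly on $\{\imag w\ge\delta\}$ for every $\delta>0$.

Let $H'$ be the unbounded component of $\half\setminus\eta[0,t]$. If $z\in H_t=f_t(\half)$, then by Rouch\'e's theorem a fixed neighborhood of $z$ lies in $f^j_t(\half)=\half\setminus\eta^j[0,t]$ for all large $j$. Hence $z\notin\eta[0,t]$. Since $H_t$ is connected and unbounded, $H_t\subset H'$.

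Conversely, let $z\in H'$. Join it by a path in $H'$ to a point $z'$ with $(\imag z')^2\ge1+4t$, so that $\imag g^j_t(z')\ge1$. A fixed connected neighborhood of the path lies in $\half\setminus\eta^j[0,t]$ for all large $j$. By Harnack's inequality, the points $w_j=g^j_t(z)$ satisfy $\imag w_j\ge\delta$ for some $\delta>0$. Then $|w_j-z|\le2t/\delta$ by \eqref{eq: loewner}, so a subsequence converges to some $w\in\half$. Along it, $f_t(w)=\lim f^j_t(w_j)=z$. Thus $z\in H_t$.
\end{proof}

\end{document}
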